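\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{Prescribing Sato--Tate Angles in Linear Patterns of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

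\begin{document}

\begin{abstract}
Let $K$ be a totally real field of degree $d\ge2$. We prove that the Sato--Tate angles along an arithmetic progression of $d+1$ prime elements of $K$ can be prescribed independently. Given any $d+1$ boxes in the joint Sato--Tate distribution of two newforms, a positive proportion of these progressions have their $j$-th term in the $j$-th box for every $j$. This follows from a sharp criterion. Over a number field of unit rank $r$, an admissible system of $k$ linear forms in general position in $n$ variables takes prime values in every $k$-tuple of equidistributed sets of positive density if and only if $k\le n+r(n-1)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dickson's conjecture predicts that a system of linear forms takes simultaneous prime values infinitely often unless there is a local obstruction. In 2004, Green and Tao \cite{GT08} proved this for the forms
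\[
x,\quad x+y,\quad\dots,\quad x+(k-1)y .
\]
Their later work, completed with Ziegler \cite{GT10,GTZ}, gives an asymptotic formula whenever no two of the forms have proportional linear parts. In 2023, Kai \cite{Kai} extended that formula to the prime elements of every number field.

Our subject is the Sato--Tate angles of the primes in such a pattern. Let $f_1,f_2$ be non-CM holomorphic newforms of even weights $k_1,k_2\ge2$ and trivial nebentypus, neither a character twist of the other. Write the $p$-th coefficient of $f_i$ as $2p^{(k_i-1)/2}\cos\theta_i(p)$ with $\theta_i(p)\in[0,\pi]$. By a \emph{joint Sato--Tate set} we mean a set
\begin{equation}\label{eq:ST}
\cP=\{p : p\text{ divides neither level},\ \theta_1(p)\in I_1,\ \theta_2(p)\in I_2\},
\end{equation}
where $I_1,I_2\subseteq[0,\pi]$ are intervals of positive length. The Sato--Tate conjecture was proved in \cite{BLGHT}. Its joint form, due to Harris \cite{Harris} and Wong \cite{Wong}, says that $\cP$ has density $\mu_{\rm ST}(I_1)\mu_{\rm ST}(I_2)$, where $d\mu_{\rm ST}=\frac2\pi\sin^2\theta\,d\theta$.

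Gillman, Kural, Pascadi, Peng, and Sah \cite{GKPPS} studied patterns of primes under one Sato--Tate condition. Chentouf, Cossaboom, Goldberg, and Miller \cite{CCGM} proved that every set \eqref{eq:ST} has bounded gaps, and combined this with the Green--Tao theorem. In these results all primes of the pattern lie in the \emph{same} set $\cP$. The restriction comes from the tools, since Szemer\'edi's theorem and the pigeonhole step of the Maynard--Tao sieve each work with a single set. One expects much more: the angles of different primes in a pattern should be independent, so that every sequence of boxes occurs.

For Chebotarev conditions, different classes can be prescribed by work of Kane \cite{Kane} and of Frei and Tinkov\'a \cite{FT}. For Sato--Tate conditions, the same approach to three-term progressions already calls for the estimate
\begin{equation}\label{eq:twist}
\sum_{p\le x}U_m(\cos\theta_1(p))\,e^{2\pi i\alpha p}=o\Big(\frac{x}{\log x}\Big)
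\end{equation}
for every $m\ge1$, uniformly in $\alpha$, where $U_m$ is the Chebyshev polynomial of the second kind. Fouvry and Ganguly \cite{FG} treated $m=1$ in level one. To our knowledge \eqref{eq:twist} is open for general $m$, and longer progressions would require twists by nilsequences. We show that units in a number field make all such estimates unnecessary.

\begin{theorem}\label{thm:AP}
Let $K$ be a totally real field of degree $d\ge2$ with ring of integers $\OO$. Let $\cP_0,\dots,\cP_d$ be any joint Sato--Tate sets. For all sufficiently large $X$,
\[
\#\{(x,y)\in\OO^2:\|x\|,\|y\|\le X,\ |\Nm(x+jy)|\in\cP_j\text{ for }0\le j\le d\}\gg\frac{X^{2d}}{(\log X)^{d+1}}.
\]
More generally, let $m\in\N$, and let $\cP_0,\dots,\cP_{md}$ be joint Sato--Tate sets. Then there are $\gg X^{(m+1)d}/(\log X)^{md+1}$ polynomials $P$ over $\OO$, of degree at most $m$ and with coefficients of size at most $X$, such that $|\Nm P(j)|\in\cP_j$ for $0\le j\le md$.
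\end{theorem}

By Kai's theorem, these counts are a positive proportion of all prime patterns of the same shape. The newforms may vary with $j$, and the field does not depend on the boxes. In particular, every finite sequence of boxes occurs along progressions of primes in every totally real field of large enough degree.

Theorem \ref{thm:AP} is a case of a general criterion. Call a set of prime ideals \emph{equidistributed} if their generators are equidistributed in boxes and reduced residue classes, with no error term required; see Section \ref{sec:equi}. Linear forms $L_j:\OO^n\to\OO$ are \emph{in general position} if any $n$ of them are linearly independent over $K$. They are \emph{admissible} if, for each prime ideal $\mathfrak p$, some $x\in\OO^n$ has $L_j(x)\notin\mathfrak p$ for all $j$.

\begin{theorem}\label{thm:threshold}
Let $K$ be a number field of degree $d$ and unit rank $r$. Let $k>n\ge2$, and let $L_0,\dots,L_{k-1}$ be admissible linear forms on $\OO^n$ in general position.
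\begin{enumerate}
\item Suppose that $k\le n+r(n-1)$. If $\cA_0,\dots,\cA_{k-1}$ are equidistributed sets of prime ideals of positive density, then for all sufficiently large $X$,
\[
\#\{x\in\OO^n:\|x\|\le X,\ L_j(x)\OO\in\cA_j\text{ for all }j\}\gg\frac{X^{nd}}{(\log X)^k}.
\]
The implied constant depends only on $K$, the forms $L_j$, and the densities.
\item Suppose that $k>n+r(n-1)$. Then there are equidistributed sets $\cA_0,\dots,\cA_{k-1}$ of positive density for which no $x\in\OO^n$ has $L_j(x)\OO\in\cA_j$ for all $j$.
\end{enumerate}
\end{theorem}

The idea behind part (1) is as follows. The generators of a set of prime ideals may be biased towards a nilsequence, but the frequencies of that nilsequence change when the generators are multiplied by a unit. We count solutions in thin regions where each form but one is small at a chosen archimedean place. The forms are then brought back to a fixed cube by different units, and their frequencies cannot cancel. In suitable regions of this kind we obtain the Hardy--Littlewood prediction, with independent conditions, to any desired accuracy (Theorem \ref{thm:main}).

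The proof uses the transference method of Green and Tao, a dense model theorem of Dodos and Kanellopoulos \cite{DK}, and the theory of nilsequences in \cite{GT12,GTZ}. The principle that multiplicative symmetry excludes additive bias goes back to Daboussi and K\'atai \cite{Katai}. It was developed for nilsequences by Frantzikinakis and Host \cite{FH}, and over number fields by Sun \cite{Sun}. Those arguments dilate by small primes, which does not preserve primality. The counting of places in part (2) is the one used in Runge's method, as in Levin \cite{Levin}.

We do not settle the corresponding question for progressions in $\Z$. Part (2) with $r=0$ shows that equidistribution alone cannot do so. We also do not obtain an asymptotic formula in the full cube $\|x\|\le X$.

\section{Conventions and Notation}\label{sec:notation}

Let $V$ be the set of archimedean places of $K$, so that $|V|=r+1$. For $v\in V$, let $d_v=[K_v:\R]$, and let $|\cdot|_v$ be the usual absolute value on $K_v$. A fixed integral basis identifies $\OO$ with $\Z^d$ and $K_\infty=K\otimes\R$ with $\R^d$. Boxes, volumes, and the supremum norm $\|\cdot\|$ refer to these coordinates. We write $\rho$ for the residue of $\zeta_K$ at $1$, and $\varphi(q)=\#(\OO/q\OO)^\times$. The symbol $\E$ denotes an average, and $[Y]=\Z\cap[1,Y]$. For a set $\cA$ of ideals, $z\in\cA$ means $z\OO\in\cA$. By Dirichlet's unit theorem, a nonzero ideal has $O((\log X)^r)$ generators with $\|z\|\le X$.

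For $t\ge2$, the Gowers norm of a finitely supported function $g:\OO\to\R$ is defined by
\[
\|g\|_{U^t}^{2^t}=\sum_{z\in\OO,\ h\in\OO^t}\ \prod_{\omega\in\{0,1\}^t}g(z+\omega\cdot h).
\]
On a finite abelian group $Z$, the norm $\|\cdot\|_{U^t(Z)}$ is defined with an average in place of the sum. These norms satisfy the Gowers--Cauchy--Schwarz inequality, and their complex versions are invariant under multiplication by characters \cite[Appendix B]{GT10}. Hence
\begin{equation}\label{eq:mult}
\|mg\|_{U^t}\le\|g\|_{U^t}
\end{equation}
whenever $m$ is a superposition of characters of total mass at most $1$. This applies to the indicator function of $c\OO$ for $c\in\N$. For $H\in\N$, it also applies to every translate of the positive definite function
\[
\Delta(y)=\prod_{i=1}^d\max\Big(0,1-\frac{|y_i|}{H}\Big),
\]
both on $\OO$ and on $\OO/5H\OO$. Note that $\sum_{a\in\OO}\Delta(y-Ha)=1$.

Sections \ref{sec:overview}--\ref{sec:units} use ultraproducts, with the terminology of \cite[Appendix A]{GTZ}. There, functions on $\OO$ are limit functions, $o(1)$ denotes an infinitesimal, and $\st$ is the standard part. Implied constants in the proof of Theorem \ref{thm:main} depend only on $K$ and the linear forms, unless subscripts indicate otherwise. We write $\eps(w)$ for a positive standard quantity, not always the same, that depends only on these data and on $w$, and tends to $0$ as $w\to\infty$.

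\section{Equidistributed Sets and Thin Regions}\label{sec:equi}

A set $\cA$ of prime ideals is \emph{equidistributed with density $\delta$} if, for every $q\in\N$, every $b\in\OO$ coprime to $q$, and every box $B\subseteq K_\infty$, one has as $X\to\infty$ that
\begin{equation}\label{eq:equi}
\#\{z\in\OO\cap XB: z\equiv b\ (\mathrm{mod}\ q),\ z\in\cA\}=(\delta\vol B+o(1))\frac{X^d}{\rho\,\varphi(q)\,d\log X}.
\end{equation}
The set of all prime ideals has this property with $\delta=1$, by the prime number theorem of Hecke and Mitsui \cite{Mitsui}. The next proposition, proved in Section \ref{sec:L}, is our only use of modular forms.

\begin{proposition}\label{prop:ST}
Let $K$ be totally real, and let $\cP$ be as in \eqref{eq:ST}. Then $\{\mathfrak p:\Nm\mathfrak p\in\cP\}$ is equidistributed with density $\mu_{\rm ST}(I_1)\mu_{\rm ST}(I_2)$.
\end{proposition}

Assume the hypotheses of Theorem \ref{thm:threshold}(1), and put $t=k-1$. Then $2\le t\le(n-1)|V|$. We may therefore choose $v_1,\dots,v_t\in V$ so that no place is chosen more than $n-1$ times. For $1\le j\le t$ define
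\[
a_{j,v}=\begin{cases}1-d/d_v&\text{if }v=v_j,\\ 1&\text{otherwise,}\end{cases}
\qquad\text{so that}\qquad\sum_{v\in V}d_va_{j,v}=0 .
\]
For $\tau\in\N$, consider the convex body
\[
\Omega_\tau=\big\{x\in K_\infty^n:\ |x_i|_v\le e^\tau\text{ for all }i,v,\quad |L_j(x)|_{v_j}\le e^{\tau a_{j,v_j}}\text{ for }1\le j\le t\big\}.
\]
The singular series is $\mathfrak S=\prod_{\mathfrak p}\mathfrak S_{\mathfrak p}$, where
\[
\mathfrak S_{\mathfrak p}=\Big(1-\frac1{\Nm\mathfrak p}\Big)^{-k}\E_{x\in(\OO/\mathfrak p)^n}\prod_{j=0}^t\one_{L_j(x)\ne0}.
\]
Each factor is positive by admissibility, and is $1+O(\Nm\mathfrak p^{-2})$ by pairwise independence. Thus $0<\mathfrak S<\infty$. The following is our main technical result.

\begin{theorem}\label{thm:main}
For every $\eps>0$ and $J\in\N$ there is $T\in\N$ with the following property. Let $\mathcal C$ be a collection of at most $J$ equidistributed sets. For every sufficiently large $X$ there is $\tau\in[T]$ such that
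\begin{equation}\label{eq:main}
\bigg|\frac{(\rho d\log X)^k}{\vol(X\Omega_\tau)}\,\#\{x\in\OO^n\cap X\Omega_\tau:L_j(x)\in\cA_j\text{ for all }j\}-\mathfrak S\prod_{j=0}^t\delta_j\bigg|\le\eps
\end{equation}
for all $\cA_0,\dots,\cA_t\in\mathcal C$, where $\delta_j$ is the density of $\cA_j$.
\end{theorem}

For example, let $\mathcal C$ come from a fine partition of $[0,\pi]^2$. The theorem then says that the $2k$ angles attached to the prime solutions in $X\Omega_\tau$ are nearly distributed according to $\mu_{\rm ST}^{\otimes2k}$.

\section{Overview of Proof}\label{sec:overview}

We reduce Theorem \ref{thm:main} to three propositions, and then deduce Theorems \ref{thm:AP} and \ref{thm:threshold}(1).

\subsection{Sieve Weights and Units}

Suppose that Theorem \ref{thm:main} fails for some $\eps$ and $J$. For each $T$ there is then a collection $\mathcal C_T$, and there are arbitrarily large $X_T$, for which every $\tau\le T$ fails. Enumerate the triples $(q,b,B)$ in which $B$ has rational corners. Take $X_T\ge T$ so large that the term $o(1)$ in \eqref{eq:equi} is at most $1/T$ in size for all sets in $\mathcal C_T$ and the first $T$ triples.

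Passing to an ultraproduct gives an unbounded $X$ and at most $J$ limit sets. They satisfy \eqref{eq:equi} for all standard $q$ and, by comparison with rational boxes, for all bounded limit boxes. We replace their densities by the standard parts. To reach a contradiction, it suffices to show that for each of the finitely many tuples $\cA_0,\dots,\cA_t$, the left side of \eqref{eq:main} is at most $\eps/2$ for all large standard $\tau$.

Let $w$ be large and standard, and set
\[
W=\prod_{p\le w}p,\qquad N=X/W,\qquad R=N^{4^{-t-3}},\qquad H=\lfloor N^{1/3}\rfloor .
\]
Call a vector $y$ \emph{moderate} if $\|y\|/N$ is bounded. Fix a standard $\beta\in\OO^n$ such that every $b_j=L_j(\beta)$ is coprime to $W$. Fix a smooth real function $\psi$ supported on $[-1,1]$ with $\psi(0)>0$ and $\int_0^\infty\psi'(x)^2\,dx=1$. For $y\in\OO$, put $z=Wy+b_j$ and define
\begin{align*}
F_j(y)&=\frac{\varphi(W)}{W^d}\,\rho d\log N\cdot\one_{z\in\cA_j,\ |\Nm z|>R},\\
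\nu_j(y)&=\frac{\varphi(W)}{W^d}\,\rho\log R\,\bigg(\sum_{\mathfrak d\mid z}\mu(\mathfrak d)\,\psi\Big(\frac{\log\Nm\mathfrak d}{\log R}\Big)\bigg)^2 .
\end{align*}
Then $0\le F_j\le C_0\nu_j$ for a constant $C_0\ge1$ independent of $w$. The divisor bound gives $\nu_j(y)\le N^{o(1)}$ for moderate $y$.

The units congruent to $1$ modulo $W$ have finite index in $\OO^\times$. By Dirichlet's theorem, for $1\le j\le t$ we can choose such a unit $u_j=u_j(\tau)$ with
\begin{equation}\label{eq:units}
\log|u_j|_v=-\tau a_{j,v}+O_w(1)\qquad(v\in V).
\end{equation}
Put $u_0=1$, and define
\[
M_j(x)=u_jL_j(x)+\frac{(u_j-1)b_j}{W},\qquad
\Lambda_\tau(g_0,\dots,g_t)=\E_{x\in\OO^n\cap N\Omega_\tau}\prod_{j=0}^tg_j(M_j(x)).
\]
Since $WM_j(x)+b_j=u_j(WL_j(x)+b_j)$, and our weights depend only on the ideal $z\OO$, we have
\begin{equation}\label{eq:invariance}
F_j(M_j(x))=F_j(L_j(x)),\qquad\nu_j(M_j(x))=\nu_j(L_j(x)).
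\end{equation}

\begin{lemma}\label{lem:marginal}
There is a standard $C_1$, depending on $w$ but not on $\tau$, such that the following holds for $Q=\{y\in\OO:\|y\|\le C_1N\}$. For $1\le j\le t$ and standard $\tau$, the map $M_j$ sends $\OO^n\cap N\Omega_\tau$ into $Q$, and every function $g$ satisfies
\[
\E_{x\in\OO^n\cap N\Omega_\tau}|g(M_j(x))|\ll_w\E_{y\in Q}|g(y)| .
\]
\end{lemma}

\begin{proof}
On $\Omega_\tau$ we have $|L_j(x)|_v\ll e^{\tau a_{j,v}}$ for all $v$, so the first claim follows from \eqref{eq:units}. The body $\Omega_\tau$ is a product over $v\in V$. At a place $v$, the set consisting of $L_j$ and the $L_i$ with $v_i=v$ has at most $n$ elements, so it extends to a coordinate system on $K_v^n$. In these coordinates the factor at $v$ lies between two fixed dilates of a product of discs, and the disc for $L_j$ has radius $e^{\tau a_{j,v}}$. Since $\sum_vd_va_{j,v}=0$, the image under $L_j$ of the uniform probability measure on $\Omega_\tau$ has density $O(1)$. Counting lattice points in slices, each fiber of $M_j$ contains a proportion $O(N^{-d})$ of $\OO^n\cap N\Omega_\tau$.
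\end{proof}

\subsection{Linear Patterns}

We must choose $\tau$ after $w$, so the passage from $F_j$ to bounded functions has to be uniform in $\tau$. To achieve this we measure uniformity at the small scale $H$, by
\[
\|g\|_\flat=\sup_{y\text{ moderate}}\ \st\frac{\|\Delta\cdot g(y+\cdot)\|_{U^t}}{\|\Delta\|_{U^t}} .
\]
For standard $q\in\N$ and $\kappa>0$, we also define the local average
\[
g^{q,\kappa}(y)=\E_{y'\in q\OO,\ \|y'\|\le\kappa N}g(y+y').
\]
The first proposition supplies bounded models.

\begin{proposition}\label{prop:model}
There are functions $h_j:\OO\to[0,C_0]$ such that
\[
\|F_j-h_j\|_\flat\le\eps(w)\qquad\text{and}\qquad\|h_j^{q,\kappa}-\delta_j\|_\flat\le\eps(w)
\]
for all standard $q$ and $\kappa$.
\end{proposition}

The second is a generalized von Neumann inequality.

\begin{proposition}\label{prop:vN}
Let $\tau$ be standard, and let $0\le i\le t$.
\begin{enumerate}
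\item If $|g_j|\le C_0(1+\nu_j)$ for all $j$, then $|\Lambda_\tau(g_0,\dots,g_t)|\ll\|g_i\|_\flat+\eps(w)$.
\item If all $g_j$ are bounded, $g_i$ is supported on moderate points, and $\|g_i\|_{U^t}^{2^t}=o(N^{d(t+1)})$, then $\Lambda_\tau(g_0,\dots,g_t)=o(1)$.
\end{enumerate}
\end{proposition}

The third is where the units are exploited. It holds for arbitrary bounded functions.

\begin{proposition}\label{prop:smooth}
Let $h_0,\dots,h_t:\OO\to[0,C_0]$, and let $\eta>0$ be standard. There are standard $q$ and $\kappa$ such that, for all sufficiently large standard $\tau$,
\[
\Lambda_\tau(h_0,h_1,\dots,h_t)=\Lambda_\tau(h_0,h_1^{q,\kappa},\dots,h_t^{q,\kappa})+O_w(\eta).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the $h_j$ from Proposition \ref{prop:model}, and apply Proposition \ref{prop:smooth} with $\eta$ so small that its error is at most $1/w$. Write $\approx$ for equality up to $\eps(w)$. Replacing one function at a time by Proposition \ref{prop:vN}(1), we obtain for all large standard $\tau$ that
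\[
\Lambda_\tau(F_0,\dots,F_t)\approx\Lambda_\tau(h_0,\dots,h_t)\approx\Lambda_\tau(h_0,h_1^{q,\kappa},\dots,h_t^{q,\kappa})\approx\Lambda_\tau(h_0,\delta_1,\dots,\delta_t).
\]
Choose a standard $\be\in\OO^n$ with $q'=L_0(\be)\in\N$. Translating $x$ by $y\be$, where $\|q'y\|\le\kappa'N$, changes the last average by $O_\tau(\kappa')$. For small $\kappa'$ we may therefore replace $h_0$ by $h_0^{q',\kappa'}$, and then by $\delta_0$. Hence
\begin{equation}\label{eq:class}
\Lambda_\tau(F_0,\dots,F_t)\approx\delta_0\cdots\delta_t .
\end{equation}

Now split the count in \eqref{eq:main} into classes $\beta$ modulo $W$. Only $O_\tau(X^{(n-1)d}R(\log X)^r)$ points have some $|\Nm L_j(x)|\le R$, which is negligible. In particular, the classes in which some $L_j(\beta)$ is not coprime to $W$ are negligible. So is the difference between $(X\Omega_\tau-\beta)/W$ and $N\Omega_\tau$. By \eqref{eq:invariance}, the normalized count in \eqref{eq:main} equals
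\[
\Big(\prod_{\mathfrak p\mid W}\mathfrak S_{\mathfrak p}\Big)\E_\beta\Lambda_\tau(F_0,\dots,F_t)+o(1),
\]
where $\beta$ runs over the finitely many remaining classes. By \eqref{eq:class}, this is within $\eps(w)$ of $\mathfrak S\prod_j\delta_j$ for all large standard $\tau$. Taking $w$ large gives the required contradiction.
\end{proof}

\subsection{Arithmetic Progressions}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(1)]
Apply Theorem \ref{thm:main} with $J=k$ and $\eps=\frac12\mathfrak S\prod_j\delta_j$. Replace $X$ by $X/C$, where $\|x\|\le C$ on $\Omega_1\cup\dots\cup\Omega_T$. These finitely many bodies have positive volume, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AP}]
Take $L_j(P)=P(j)$ for $0\le j\le md$, as forms in the $n=m+1$ coefficients of $P$. They are in general position by the Vandermonde determinant, and the choice $P=1$ shows that they are admissible. Since $r=d-1$, their number is $md+1=n+r(n-1)$. Now apply Theorem \ref{thm:threshold}(1) and Proposition \ref{prop:ST}. Progressions are the case $m=1$.
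\end{proof}

Only $O(X^{md}(\log X)^r)$ of these solutions have two equal prime norms. The rational primes $|\Nm P(j)|$ may therefore be taken distinct.

\subsection{Structure of the Paper}
Section \ref{sec:transfer} proves Propositions \ref{prop:model} and \ref{prop:vN}, and Section \ref{sec:units} proves Proposition \ref{prop:smooth}. The counterexamples for Theorem \ref{thm:threshold}(2) are constructed in Section \ref{sec:sharp}. Section \ref{sec:L} proves Proposition \ref{prop:ST}.

\section{Proof of the Transference Propositions}\label{sec:transfer}

We begin with the usual Goldston--Y\i ld\i r\i m calculation; compare \cite[Appendix D]{GT10} and, for number fields, \cite{KMMSY}.

\begin{lemma}\label{lem:forms}
Let $\ell_1,\dots,\ell_m:\OO^D\to\OO$ be fixed, nonzero, pairwise nonproportional $\OO$-linear forms, where $m\le4^t$. Let $\mathcal K\subseteq K_\infty^D$ be a convex body of inradius at least $N^{1/4}$. If $w$ is large in terms of the forms, then uniformly in $c_i\in\OO$ and in the indices $j_i$,
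\[
\E_{x\in\OO^D\cap\mathcal K}\prod_{i=1}^m\nu_{j_i}(\ell_i(x)+c_i)=1+O(1/w).
\]
\end{lemma}

\begin{proof}
Expand the squares. There are $O(R^{2m})$ terms, each given by a congruence condition to a rational modulus at most $R^{2m}$. Replacing the average of each condition by its density costs $O(R^{4m}N^{-1/4}(\log R)^m)=o(1)$ in total.

Write $\psi(x)=\int_\R\widehat\psi(\xi)e^{-(1+i\xi)x}\,d\xi$ with $\widehat\psi$ rapidly decreasing. Put $s_l=(1+i\xi_l)/\log R$ and $s_l'=(1+i\xi_l')/\log R$. The main term becomes
\[
\Big(\frac{\varphi(W)}{W^d}\rho\log R\Big)^m\int_{\R^{2m}}\prod_{\mathfrak p\nmid W}E_{\mathfrak p}\ \prod_{l=1}^m\widehat\psi(\xi_l)\widehat\psi(\xi_l')\,d\xi_l\,d\xi_l'
\]
for certain Euler factors $E_{\mathfrak p}$. For $\mathfrak p\nmid W$, the forms are nonzero and pairwise independent modulo $\mathfrak p$. Thus one divisibility condition has density $\Nm\mathfrak p^{-1}$, and two or more have density at most $\Nm\mathfrak p^{-2}$. If $\zeta_W$ denotes $\zeta_K$ without the Euler factors at primes dividing $W$, it follows that
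\[
\prod_{\mathfrak p\nmid W}E_{\mathfrak p}=(1+O(1/w))\prod_{l=1}^m\frac{\zeta_W(1+s_l+s_l')}{\zeta_W(1+s_l)\zeta_W(1+s_l')} .
\]
This is $O((\log R)^{3m})$, so we may restrict to $|\xi_l|,|\xi_l'|\le\sqrt{\log R}$. In that range $\zeta_W(1+s)=(1+o(1))\rho\varphi(W)/(W^ds)$. The lemma follows from the absolutely convergent identity
\[
\iint\widehat\psi(\xi)\widehat\psi(\xi')\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}\,d\xi\,d\xi'=\int_0^\infty\psi'(x)^2\,dx=1.\qedhere
\]
\end{proof}

We use the dense model theorem in the following form.

\begin{theorem}[Dodos and Kanellopoulos {\cite[Section 4]{DK}}]\label{thm:DK}
For $t\ge2$ and $\eps>0$ there is $\eta>0$ with the following property. Let $Z$ be a finite abelian group, and let $0\le g\le\nu$ be functions on $Z$ with $\|\nu-1\|_{U^{2t}(Z)}\le\eta$. Then some $h:Z\to[0,1]$ satisfies $\|g-h\|_{U^t(Z)}\le\eps$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:model}]
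We omit the index $j$. For $a\in\OO$, let $B_a=Ha+[-H,H]^d$ and $\Delta_a=\Delta(\cdot-Ha)$. Embed the lattice points of $B_a$ in $Z=\OO/5H\OO$. Every Gowers cube of $Z$ with vertices in $B_a$ lifts uniquely to a Gowers cube in $B_a$.

Put $\nu'=1+(\nu-1)\one_{B_a}$ on $Z$. Expanding the Gowers norm, and applying Lemma \ref{lem:forms} to subsets of the forms $z+\omega\cdot h$, gives $\|\nu'-1\|_{U^{2t}(Z)}\le\eps(w)$ uniformly in $a$. Apply Theorem \ref{thm:DK} to $F\one_{B_a}/C_0$. Together with \eqref{eq:mult}, this yields $h_{(a)}:B_a\to[0,C_0]$ such that
\[
\|\Delta_a(F-h_{(a)})\|_{U^t}\le\eps(w)\|\Delta\|_{U^t}.
\]
Define $h=\sum_a\Delta_ah_{(a)}$, so that $F-h=\sum_a\Delta_a(F-h_{(a)})$. The support of a translate of $\Delta$ meets at most $5^d$ of the $B_a$. By \eqref{eq:mult} and the triangle inequality, $\|F-h\|_\flat\le\eps(w)$.

The triangle inequality now gives $\|F^{q,\kappa}-h^{q,\kappa}\|_\flat\le\eps(w)$. Applying \eqref{eq:equi} with modulus $qW$, we have for moderate $y$ that
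\[
F^{q,\kappa}(y)=\delta\lambda_q(y)+o(1),\qquad\text{where}\quad\lambda_q(y)=\prod_{\mathfrak p\mid q,\ \mathfrak p\nmid W}\frac{\one_{\mathfrak p\nmid Wy+b}}{1-\Nm\mathfrak p^{-1}} .
\]
By pairwise independence, every product of distinct factors $\lambda_q(z+\omega\cdot h)$ has mean
\[
\prod_{\mathfrak p\mid q,\ \mathfrak p\nmid W}(1+O(\Nm\mathfrak p^{-2}))=1+O(1/w).
\]
Since $\Delta$ varies slowly, $\|\lambda_q-1\|_\flat=\|\lambda_q-1\|_{U^t(\OO/q\OO)}\le\eps(w)$, uniformly in $q$. The second bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vN}]
For (1), put $G_j=g_j\circ M_j$ and $\widetilde\nu_j=\frac12(1+\nu_j\circ L_j)$. By \eqref{eq:invariance} we have $|G_j|\le2C_0\widetilde\nu_j$, and these majorants do not involve $\tau$. Fix $\be_0,\dots,\be_t\in\OO^n$ such that $L_j(\be_l)=0$ if and only if $j=l$. Let $y_0,\dots,y_t$ range over $[N^{2/3}]^d\subseteq\OO$. Our functions are at most $N^{o(1)}$ in size, so
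\[
\Lambda_\tau=\E_x\E_{y_0,\dots,y_t}\prod_{j=0}^tG_j\Big(x+\sum_ly_l\be_l\Big)+o(1).
\]
The $j$-th factor is independent of $y_j$.

For each $j\ne i$ in turn, apply Cauchy--Schwarz to duplicate $y_j$ and to replace all copies of $G_j$ by $\widetilde\nu_j$. Each step costs the mean of a product of majorants, which is $O(1)$ by Lemma \ref{lem:forms}. We obtain
\[
|\Lambda_\tau|^{2^t}\ll\bigg|\E_{x,y^0,y^1}\mathcal Z\prod_\omega G_i\Big(x+\sum_{l\ne i}y_l^{\omega_l}\be_l\Big)\bigg|+o(1),
\]
where
\[
\mathcal Z=\E_{y_i}\prod_{j\ne i}\ \prod_{(\omega_l)_{l\ne i,j}}\widetilde\nu_j\Big(x+y_i\be_i+\sum_{l\ne i,j}y_l^{\omega_l}\be_l\Big).
\]
Lemma \ref{lem:forms} also gives
\[
\E_{x,y^0,y^1}(\mathcal Z-1)^2\prod_\omega\widetilde\nu_i\Big(x+\sum_{l\ne i}y_l^{\omega_l}\be_l\Big)=O(1/w).
\]
Indeed, at most $(t+1)2^t\le4^t$ forms occur when the square is expanded. Forms with different $j$ have nonproportional $x$-parts, while forms with the same $j$ have equal $x$-parts and different $y$-parts. By Cauchy--Schwarz we may thus replace $\mathcal Z$ by $1$, at a cost of $\eps(w)$.

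What remains is $\E\prod_\omega g_i(z+\omega\cdot h)$, where
\[
z=M_i\Big(x+\sum_{l\ne i}y_l^0\be_l\Big),\qquad h_l=u_iL_i(\be_l)(y_l^1-y_l^0).
\]
Fix $c\in\N$ divisible by every $L_i(\be_l)$ with $l\ne i$. Since $u_i$ is a unit, translation of $(z,h)$ by any $(z',h')\in(c\OO)^{t+1}$ of size $O(H)$ is induced by a translation of $(y^0,y^1)$ of size $O_{\tau,w}(H)$. Such a translation changes the average by $o(1)$.

Average over $(z',h')$ with the weight $\prod_\omega(\Delta\one_{c\OO})(z'+\omega\cdot h')$, whose total mass is $\gg\|\Delta\|_{U^t}^{2^t}$. For fixed $(z,h)$, the Gowers--Cauchy--Schwarz inequality and \eqref{eq:mult} bound the weighted sum by
\[
\prod_\omega\|\Delta\cdot g_i(z+\omega\cdot h+\cdot)\|_{U^t}\le(\|g_i\|_\flat+o(1))^{2^t}\|\Delta\|_{U^t}^{2^t}.
\]
This proves (1), with a constant independent of $\tau$ and $w$.

For (2), repeat the argument with constant majorants. Replace $N^{2/3}$ by $\kappa N$ and $H$ by $\lfloor\kappa^2N\rfloor$, where $\kappa>0$ is standard. The two translations now cost $O_{\tau,w}(\kappa)$. By \eqref{eq:mult}, we have $\|\Delta\cdot g_i(y+\cdot)\|_{U^t}\le\|g_i\|_{U^t}=o(\|\Delta\|_{U^t})$. Letting $\kappa\to0$ completes the proof.
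\end{proof}

\section{Proof of Proposition \ref{prop:smooth}}\label{sec:units}

\subsection{Polynomial Identities}
The following lemma shows that the units $u_j(\tau)$ destroy polynomial relations between the forms.

\begin{lemma}\label{lem:algebra}
Let $P_1,\dots,P_t$ be homogeneous polynomials of degree $s\ge1$ on the $\Q$-vector space $K$, with rational coefficients and not all zero. For all sufficiently large $\tau$, the polynomial
\[
S_\tau(x)=\sum_{j=1}^tP_j(u_j(\tau)L_j(x))\qquad(x\in K^n)
\]
is not invariant under translation by $\ker L_0$.
\end{lemma}

\begin{proof}
Let $\sigma$ run over the embeddings $K\to\C$. For a tuple $m=(m_\sigma)$ of nonnegative integers with sum $s$, write $z^m=\prod_\sigma\sigma(z)^{m_\sigma}$ and $m(v)=d_v^{-1}\sum_{\sigma\mid v}m_\sigma$. Expand $P_j(z)=\sum_mp_{j,m}z^m$. By \eqref{eq:units},
\begin{equation}\label{eq:growth}
\log|u_j^m|=\tau\,(d\,m(v_j)-s)+O_{w,s}(1).
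\end{equation}
Fix $j$ with $P_j\ne0$. Since $P_j$ is rational, the set $\{m:p_{j,m}\ne0\}$ is stable under $\operatorname{Gal}(\overline\Q/\Q)$, which acts transitively on the embeddings. We can therefore fix $m$ with $p_{j,m}\ne0$ and $m(v_j)>0$.

Complexify, so that the vectors $\sigma(x)\in\C^n$ become independent variables. For $\be\in K^n$, let $\partial_{\sigma,\be}$ be differentiation with respect to $\sigma(x)$ in the direction $\sigma(\be)$. Suppose that $S_\tau$ is invariant under $\ker L_0$. This kernel is a $K$-subspace, so $S_\tau$ is killed by $\partial_{\sigma,\be}$ for every $\sigma$ and every $\be\in\ker L_0$. The same is then true of its part of multidegree $m$, namely $\sum_ip_{i,m}u_i^mL_i(x)^m$.

For each $v$ with $m(v)>0$, choose $\sigma_v\mid v$ with $m_{\sigma_v}>0$. Choose also $\be_v\in K^n$ such that
\[
L_j(\be_v)\ne0,\qquad L_i(\be_v)=0\ \text{ if }i\ne j\text{ and }v_i=v,\qquad L_0(\be_v)=0\ \text{ if }v=v_j .
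\]
At most $n-1$ forms are required to vanish, so general position makes this possible. The operator $\partial=\prod_v\partial_{\sigma_v,\be_v}$ does not kill $L_j(x)^m$. It does kill $L_i(x)^m$ whenever $i\ne j$ and $m(v_i)>0$. Since $\be_{v_j}\in\ker L_0$, we obtain
\[
p_{j,m}\,u_j^m\,\partial L_j(x)^m+\sum_{i:\,m(v_i)=0}p_{i,m}\,u_i^m\,\partial L_i(x)^m=0 .
\]
By \eqref{eq:growth}, each $i$ in the sum has $u_i^m/u_j^m\to0$ as $\tau\to\infty$. The identity is therefore impossible for large $\tau$.
\end{proof}

\subsection{Nilsequences}
Below, $G/\Gamma$ is a standard filtered nilmanifold with $G$ connected and simply connected. A \emph{nilsequence} is a function $\Phi(\bg(y)\Gamma)$, where $\Phi$ is a standard Lipschitz function and $\bg$ is a limit polynomial sequence in $G$. A \emph{horizontal character} is a continuous homomorphism $\xi:G\to\R$ with $\xi(\Gamma)\subseteq\Z$. The composite $\xi\circ\bg$ is a polynomial of bounded degree.

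For $s\ge1$, consider the $\Q$-vector space
\[
\mathfrak M_s=\{a/q+\theta N^{-s}:a\in{}^*\Z,\ q\in\N\text{ standard},\ \theta\text{ bounded}\}\subseteq{}^*\R .
\]
A polynomial is \emph{major} if its coefficients of degree $s$ lie in $\mathfrak M_s$ for every $s\ge1$. We call $\bg$ \emph{generic} if $\xi\circ\bg$ is not major for any nontrivial standard $\xi$. The binomial theorem gives the following rule.
\begin{itemize}
\item[(S)] Suppose that the coefficients of $P$ of each degree $s'>s$ lie in $\mathfrak M_{s'}$, and let $P_s$ be its part of degree $s$. If $y_0$ is a moderate integer vector and $A$ is a standard integer matrix, then the part of degree $s$ of $P(y_0+Ay)$ is congruent to $P_s(Ay)$ modulo $\mathfrak M_s$.
\end{itemize}

Let $Q'=\{y\in\OO:\|y\|\le2C_1N\}$. We use three known results, stated in limit form.
\begin{itemize}
\item[(N1)] \emph{Inverse theorem} \cite[Theorem 1.3]{GTZ}. If a bounded function $g$ supported on $Q'$ has mean $o(1)$ on $Q'$ against every nilsequence, then $\|g\|_{U^t}^{2^t}=o(N^{d(t+1)})$. The case of $\Z^d$ follows from that of $\Z$ by the Freiman embedding $y\mapsto\sum_iy_i\lceil9C_1N\rceil^{i-1}$.
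\item[(N2)] \emph{Quantitative Leibman theorem} \cite[Theorem 8.6 and erratum]{GT12}. Given $G/\Gamma$, $D\in\N$, and $\eta>0$, there is a finite set $\mathcal E$ of nontrivial horizontal characters with the following property. If $\bg$ is a limit polynomial sequence in $D$ variables and $\xi\circ\bg$ is not major for any $\xi\in\mathcal E$, then for every standard $\lambda>0$ and every Lipschitz $\Phi$,
\[
\Big|\E_{y\in[\lambda N]^D}\Phi(\bg(y)\Gamma)-\int_{G/\Gamma}\Phi\Big|\le\eta\|\Phi\|_{\rm Lip}.
\]
\item[(N3)] \emph{Factorization theorem} (\cite[Theorem 10.2]{GT12}, \cite[Appendix D]{GTZ}). Every limit polynomial sequence on $Q'$ factors as $\mathbf a\,\bg'\,\mathbf c$. Here $\mathbf a$ is bounded, and is Lipschitz with bounded constant as a function of $y/N$. The sequence $\bg'$ is generic in a connected rational subgroup $G'$. The sequence $\mathbf c(y)\Gamma$ has a standard period and takes standard rational values.
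\end{itemize}

These give a version of the arithmetic regularity lemma of Green and Tao.

\begin{lemma}\label{lem:regularity}
Let $h:Q'\to[0,C_0]$, and let $\eta>0$ be standard. Then $h=h^{\rm nil}+h^{\rm sml}+h^{\rm unf}$, where all three functions are bounded by $C_0$, and:
\begin{enumerate}
\item $\E_{Q'}|h^{\rm sml}|\le\eta$;
\item $h^{\rm unf}$ has mean $o(1)$ against every nilsequence;
\item $h^{\rm nil}(y)=\Phi(y/N,\ y\bmod q,\ \bg(y)\Gamma)$, where $q$ is standard, $\bg$ is generic, and $\Phi$ is a standard continuous function that is uniformly Lipschitz in its last variable.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $Q'$ its Loeb measure. The standard parts of real nilsequences form an algebra. Let $h':Q'\to[0,C_0]$ be a limit function representing the conditional expectation of $\st h$ on the $\sigma$-algebra they generate. Then $h^{\rm unf}=h-h'$ satisfies (2). Moreover, $h'$ is within $\eta/2$ in $L^1$ of a nilsequence $\Phi_0(\bg_0(y)\Gamma_0)$, which we may truncate to take values in $[0,C_0]$.

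Factor $\bg_0=\mathbf a\,\bg\,\mathbf c$ by (N3), with $\bg$ generic in a subgroup $G$. The standard part of $\mathbf a(y)$ is $A(\st(y/N))$ for a continuous map $A$. Also $\mathbf c(y)\Gamma_0=c_{y\bmod q}\Gamma_0$ for finitely many rational elements $c_b$. Set
\[
\Gamma=G\cap\Gamma_0\cap\bigcap_bc_b\Gamma_0c_b^{-1},\qquad\Phi(p,b,x\Gamma)=\Phi_0(A(p)\,x\,c_b\Gamma_0).
\]
The lattice $\Gamma$ has finite index in $G\cap\Gamma_0$, so $\bg$ remains generic for $G/\Gamma$. The function in (3) differs from $\Phi_0(\bg_0(y)\Gamma_0)$ by $o(1)$, and we put $h^{\rm sml}=h'-h^{\rm nil}$.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Apply Lemma \ref{lem:regularity} to $h_1,\dots,h_t$, obtaining $\Phi_j$, $\bg_j$, $G_j/\Gamma_j$, and a common modulus $q$. These data do not depend on $\tau$. Put
\[
\overline h_j(y)=\int_{G_j/\Gamma_j}\Phi_j(y/N,\ y\bmod q,\ \cdot\,).
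\]
By (N1), Proposition \ref{prop:vN}(2), and Lemma \ref{lem:marginal}, every standard $\tau$ satisfies
\begin{equation}\label{eq:step1}
\Lambda_\tau(h_0,h_1,\dots,h_t)=\Lambda_\tau(h_0,h_1^{\rm nil},\dots,h_t^{\rm nil})+O_w(\eta).
\end{equation}

Choose a small standard $\kappa$. By uniform continuity, (S), and (N2), we have $(h_j^{\rm nil})^{q,\kappa}=\overline h_j+O(\eta)$ on $Q$. The indicator function of a residue class within a box is an $L^1$ limit of nilsequences, so $(h_j^{\rm unf})^{q,\kappa}=o(1)$ on $Q$. Finally, $\E_Q|(h_j^{\rm sml})^{q,\kappa}|\ll\eta$. Lemma \ref{lem:marginal} thus gives
\begin{equation}\label{eq:step2}
\Lambda_\tau(h_0,h_1^{q,\kappa},\dots,h_t^{q,\kappa})=\Lambda_\tau(h_0,\overline h_1,\dots,\overline h_t)+O_w(\eta).
\end{equation}
By \eqref{eq:step1} and \eqref{eq:step2}, it remains to prove for large $\tau$ that
\begin{equation}\label{eq:goal}
\E_{x\in\OO^n\cap N\Omega_\tau}h_0(L_0(x))\,\mathcal D(x)\ll\eta,\qquad\text{where}\quad\mathcal D=\prod_{j=1}^th_j^{\rm nil}\circ M_j-\prod_{j=1}^t\overline h_j\circ M_j .
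\end{equation}

Fix an isomorphism $\iota:\Z^{(n-1)d}\to\OO^n\cap\ker L_0$. Let $\lambda>0$ be standard and small in terms of all preceding data, including $\tau$. Translate $x$ by $q\iota(y)$ and average over $y\in[\lambda N]^{(n-1)d}$. This leaves $L_0(x)$ unchanged and costs at most $\eta$. Apart from a proportion at most $\eta$, the range of $x$ is a disjoint union of sets $x_0+q[\lambda N]^{nd}$. By Cauchy--Schwarz, \eqref{eq:goal} follows if each $x_0$ satisfies
\begin{equation}\label{eq:doubled}
\E_{x\in[\lambda N]^{nd}}\ \E_{y,y'\in[\lambda N]^{(n-1)d}}\mathcal D(\mathbf x)\mathcal D(\mathbf x')\ll\eta^2,
\end{equation}
where $\mathbf x=x_0+qx+q\iota(y)$ and $\mathbf x'=x_0+qx+q\iota(y')$.

In \eqref{eq:doubled}, the first argument of each $\Phi_j$ is nearly constant and the second is constant. Therefore
\[
\mathcal D(\mathbf x)=\Theta\big((\bg_j(M_j(\mathbf x))\Gamma_j)_{j=1}^t\big)+O(\eta^2),
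\]
and likewise for $\mathbf x'$. Here $\Theta$ is a function of mean zero on $\prod_jG_j/\Gamma_j$, whose Lipschitz norm is bounded independently of $\tau$, $\lambda$, and $x_0$. Apply (N2) to $\Theta\otimes\Theta$ on $(\prod_jG_j/\Gamma_j)^2$. We obtain a finite set $\mathcal E$, also independent of $\tau$, $\lambda$, and $x_0$, such that \eqref{eq:doubled} holds unless
\begin{equation}\label{eq:relation}
\sum_{j=1}^t(\xi_j\circ\bg_j)(M_j(\mathbf x))+\sum_{j=1}^t(\xi_j'\circ\bg_j)(M_j(\mathbf x'))
\end{equation}
is a major polynomial in $(x,y,y')$ for some $(\xi_j,\xi_j')_j\in\mathcal E$.

Fix an element of $\mathcal E$. Since the $\bg_j$ are generic, there is a largest $s\ge1$ for which one of the $2t$ polynomials $\xi_j\circ\bg_j$, $\xi_j'\circ\bg_j$ has a coefficient of degree $s$ outside $\mathfrak M_s$. Choose a $\Q$-linear map ${}^*\R\to\Q$ that kills $\mathfrak M_s$ but not this coefficient. Applying it to the parts of degree $s$ gives rational homogeneous polynomials $P_j,P_j'$. They are not all zero, and they do not depend on $\tau$ or $x_0$. If \eqref{eq:relation} is major, then (S) gives
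\[
\sum_{j=1}^tP_j(u_jL_j(x+y))+\sum_{j=1}^tP_j'(u_jL_j(x+y'))=0\qquad(x\in K^n,\ y,y'\in\ker L_0).
\]
Varying $y$ and $y'$ separately shows that both sums are invariant under $\ker L_0$. By Lemma \ref{lem:algebra}, this happens for only finitely many $\tau$. As $\mathcal E$ is finite, \eqref{eq:goal} holds for all large standard $\tau$.
\end{proof}

\section{Sharpness of the Threshold}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(2)]
Fix $v_0\in V$. The logarithms of the units at the other $r$ places form a lattice in $\R^r$. Hence every principal prime ideal $z\OO$ has a generator $z^*$ with $|z^*|_v\asymp1$ for all $v\ne v_0$. We fix one such generator for each ideal.

Suppose that all $z_j=L_j(x)$ are prime elements. By general position, there is $c>0$ such that at each place $v$ at most $n-1$ indices $j$ have $|z_j|_v<c\max_i|x_i|_v$. Since $k-r(n-1)\ge n+1$, there is a set $I$ of $n+1$ indices such that
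\[
|z_j|_v\asymp\max_i|x_i|_v\qquad(j\in I,\ v\ne v_0).
\]
The ratios of the units $z_j/z_j^*$, for $j\in I$, thus have bounded logarithms at all $v\ne v_0$. They therefore lie in a fixed finite set. The $n+1$ forms indexed by $I$ satisfy a nontrivial linear relation over $\OO$. Dividing it by one of these units, we see that $(z_0^*,\dots,z_{k-1}^*)$ satisfies one of a fixed finite list of nontrivial relations
\begin{equation}\label{eq:list}
\sum_jc_jz_j^*=0,\qquad c_j\in\OO .
\end{equation}

Let $\mathbb T=K_\infty/\OO$. Each relation \eqref{eq:list} defines a proper closed subgroup of $\mathbb T^k$. Choose small open boxes $B_j\subseteq\mathbb T$ whose product avoids these finitely many subgroups. For $\alpha\in\mathbb T$, set
\[
\cA_j=\{z\OO\text{ prime}:\alpha z^*\in B_j\}.
\]
By construction, no $x$ has $L_j(x)\in\cA_j$ for all $j$.

It remains to show that these sets are equidistributed for almost every $\alpha$. Fix $q$ and $b$ as in \eqref{eq:equi}, a rational box $B$, and a nontrivial character $\xi$ of $\mathbb T$. Let $S(\alpha,X)$ be the sum of $\xi(\alpha z^*)$ over the prime elements $z\in XB$ with $z\equiv b\ (\mathrm{mod}\ q)$. Distinct values of $z^*$ give distinct characters of $\alpha$, so
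\[
\int_{\mathbb T}|S(\alpha,X)|^2\,d\alpha\ll_BX^d(\log X)^r .
\]
The integrals of $|S(\alpha,X)|^2(\log X)^2X^{-2d}$ are therefore summable over the squares $X$. Hence $S(\alpha,X)=o(X^d/\log X)$ along the squares, for almost every $\alpha$ and all of the countably many choices of $q,b,B,\xi$. Weyl's criterion gives \eqref{eq:equi} for square $X$ and rational $B$, with $\delta=\vol B_j>0$. The general case follows by enclosing $XB$ between two such dilated boxes.
\end{proof}

\section{Symmetric Power $L$-functions}\label{sec:L}

To prove Proposition \ref{prop:ST}, we combine the potential automorphy argument of Harris \cite{Harris} with twists by Hecke characters.

\begin{lemma}\label{lem:PNT}
Let $K$ be totally real, let $\chi$ be a unitary Hecke character of $K$, and let $m_1,m_2\ge0$ be integers, not both zero. Summing over prime ideals of prime norm, we have
\[
\sum_{\Nm\mathfrak p=p\le x}U_{m_1}(\cos\theta_1(p))\,U_{m_2}(\cos\theta_2(p))\,\chi(\mathfrak p)=o\Big(\frac{x}{\log x}\Big).
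\]
\end{lemma}

\begin{proof}
Let $\mathcal R_i$ be the $m_i$-th symmetric power of the compatible system attached to $f_i$, restricted to the absolute Galois group of $K$. It is regular, essentially self-dual, and totally odd. It is irreducible on every open subgroup because $f_i$ is non-CM \cite{Ribet}. By \cite[Theorem 5.4.1]{BLGGT}, finitely many such systems become simultaneously automorphic over some totally real Galois extension $K'/K$. By solvable descent \cite[Lemma 1.4]{BLGHT}, they correspond to cuspidal representations $\pi_{1,E}$ and $\pi_{2,E}$ over each intermediate field $E$ with $K'/E$ solvable. We normalize these to be unitary.

By Brauer's induction theorem, the normalized partial $L$-function of $\mathcal R_1\otimes\mathcal R_2\otimes\chi$ is a product of integer powers of partial Rankin--Selberg $L$-functions
\[
L(s,\pi_{1,E}\times(\pi_{2,E}\otimes\chi_E)),
\]
with $\chi_E$ unitary. By \cite{JS,Shahidi}, each factor is holomorphic and nonzero for $\operatorname{Re}s\ge1$, unless $m_1=m_2=m$ and the dual of $\pi_{1,E}$ is a unitary twist of $\pi_{2,E}$.

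In that exceptional case, $|U_m(\cos\theta_1(p))|=|U_m(\cos\theta_2(p))|$ for all but finitely many $p$ that split completely in $K'$. As $m\ge1$, a positive proportion of the pairs $(\theta_1(p),\theta_2(p))$ would lie in a closed set of measure zero. This contradicts the joint Sato--Tate law over $\Q$ \cite{Wong}. The lemma now follows from the Wiener--Ikehara theorem, as in \cite[Appendix to Chapter I]{Serre}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ST}]
Fix $q$ and $b$. Let $C_q$ be the quotient of the id\`ele class group by the finite unit id\`eles congruent to $1$ modulo $q$. It is the product of a compact group and $\R_{>0}$, and it contains
\[
(K_\infty^\times\times(\OO/q\OO)^\times)/\OO^\times
\]
as an open subgroup. Up to inversion, the class of a prime ideal $z\OO$ coprime to $q$ is the class of $(z,z\bmod q)$.

Let $\Xi$ be continuous and compactly supported on $K_\infty^\times$. Summing $\Xi(z/X)\one_{z\equiv b\,(q)}$ over the generators of an ideal gives a fixed continuous, compactly supported function on $C_q$, translated by $X$. This function is a uniform limit of finite sums of products of a unitary character and a smooth function of the norm, all supported in one compact set. Lemma \ref{lem:PNT} and partial summation therefore give, for $(m_1,m_2)\ne(0,0)$,
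\[
\sum_{\substack{z\equiv b\ (\mathrm{mod}\ q)\\ |\Nm z|=p\text{ prime}}}\Xi(z/X)\,U_{m_1}(\cos\theta_1(p))\,U_{m_2}(\cos\theta_2(p))=o\Big(\frac{X^d}{\log X}\Big).
\]
The sum with $m_1=m_2=0$ is evaluated by the Hecke--Mitsui theorem, since prime ideals of higher degree are negligible.

The functions $U_m(\cos\theta)$ are orthonormal for $\mu_{\rm ST}$ and span a dense subspace of $C[0,\pi]$. Hence the normalized counting measures of the points $(z/X,\theta_1(p),\theta_2(p))$ converge vaguely to $\vol\otimes\,\mu_{\rm ST}\otimes\mu_{\rm ST}$ on $K_\infty^\times\times[0,\pi]^2$. Finally, the part of a closed box outside $K_\infty^\times$ can be covered by finitely many open boxes of arbitrarily small total volume. By the Hecke--Mitsui theorem, these contribute an arbitrarily small proportion of the primes. This proves \eqref{eq:equi}.
\end{proof}

\end{document}
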